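\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BM}{\mathrm{BMO}^{-1}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\one}{\mathbf 1}

\title[Stochastic Boussinesq equations with critical data]{Global existence for the stochastic Boussinesq equations with transport noise and small $\mathrm{BMO}^{-1}$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic Boussinesq equations on $\T$ with a H\"older continuous transport noise which is parabolic but not assumed to be small. We first construct a unique maximal pathwise solution for data in $L^p$, for every $p\ge3$. We then reach the Koch--Tataru space $\BM$, under a smallness condition on the velocity at small scales only. In both settings, if the data and the multiplicative noise are small, the solution is global with high probability.
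\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\begin{split}
du&=\big(\Delta u-\mathcal P(u\cdot\nabla u-\rho e_3)\big)dt+\mathcal P\big(b_n\cdot\nabla u+\sigma^{(1)}_n(u,\rho)\big)dW^n,\qquad \nabla\cdot u=0,\\
d\rho&=(\Delta\rho-u\cdot\nabla\rho)\,dt+\big(b_n\cdot\nabla\rho+\sigma_n^{(2)}(u,\rho)\big)dW^n
\end{split}
\end{equation}
for a velocity $u$ and a temperature $\rho$ on $\T$. The $W^n$ are independent Brownian motions, repeated indices are summed, the integrals are It\^o integrals, and $\mathcal P$ is the Leray projection. The fields $b_n$ give the transport noise and $\sigma$ gives the multiplicative noise. We solve \eqref{sys} for data in $L^p$, $p\geq3$, and in $\BM$, locally in time and, for small data, globally with high probability.

For the deterministic Navier--Stokes equations, small data give global solutions in $L^3$ by Kato \cite{Ka} and in $\BM$ by Koch and Tataru \cite{KT}. The latter result marks the end of the critical theory. Norm inflation occurs in $\dot B^{-1}_{\infty,\infty}$ \cite{BP}, and uniqueness fails for large data in $\BM$ \cite{CP}.

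For the Navier--Stokes equations with multiplicative noise alone, the $L^p$ theory was developed for $p>5$ in \cite{KXZ}, for $p>3$ in \cite{KX1}, and for $p=3$ in \cite{KX2,AKX}; critical Besov data were treated in \cite{DZ}. Ayd\i n and Xu \cite{AX} allowed a small transport noise with data in $H^{1/2}$. The roughest data known to us in the presence of transport noise are those of Agresti and Veraar \cite{AV1}. They allow H\"older coefficients of any parabolic size, and data in $B^{3/m-1}_{m,r}$ with $m<6$, the range of $m$ depending on the smoothness of $b$. The smoothness of these spaces is greater than $-1/2$. In \cite[Problem 10]{AV3} they ask whether this barrier can be passed, and what the optimal threshold is.

The Boussinesq equations with transport noise were studied in two dimensions in \cite{AB,Lu}. Our starting point is the theorem of Lin, Liu and Wang \cite[Theorem 2.4]{LLW} on \eqref{sys}. It gives local solutions for $L^p$ data when $p>5$, $b\in W^{2,\infty}$ and $b$ is small in $L^\infty$. It gives global solutions with high probability when, in addition, the data, $\sigma$ and the $W^{2,\infty}$ norm of $b$ are small. The range $p>3$ is left open there.

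Theorem \ref{tA} below covers all $p\ge3$ with the same class of $\sigma$. It needs only $b\in C^\gamma$ for some $\gamma>0$, and neither its local nor its global part asks $b$ to be small. Theorem \ref{tB} extends the Koch--Tataru theorem to \eqref{sys}, for $\sigma$ acting pointwise. To our knowledge it is new already for $\rho=0$ and $\sigma=0$. It answers the question of \cite{AV3} for the periodic It\^o problem with divergence-free $b$: the threshold is $-1$, whatever the H\"older exponent of $b$.

The main difficulty is that the Koch--Tataru norm is a supremum over all positions and scales. The transport noise has critical scaling, so moment bounds leave no room to take this supremum. Moreover, a H\"older field $b$ need not generate a flow of diffeomorphisms with which to remove the noise. We let the Carleson boxes move with the noise, and we freeze $b$ at the source point of each kernel. The resulting parametrix obeys the critical estimate path by path. It leaves no error in the drift, and its error in the noise term is subcritical. That error is removed by stochastic maximal regularity, used one derivative below the usual level.

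Several ingredients are borrowed. Freezing coefficients is Levi's method, developed for scalar SPDEs in \cite{PP}. The removal of a spatially constant noise by a translation is classical \cite{Kr1}. The maximal regularity theorem is from \cite{AV1,AV2}. Our Carleson estimates follow the ideas of \cite{KT,AF}, with $L^q$ averages in place of suprema as in \cite{KL}. That the gradient part of the transport noise has lower order was observed for $b\in W^{2,\infty}$ in \cite{LLW}, and the use of truncated systems follows \cite{KXZ,LLW}.

Section \ref{s2} contains the setting and the main results. Sections \ref{s3} and \ref{s4} treat the linear equation in $L^p$ and in $\BM$. Maximal solutions are constructed in Section \ref{s5}, and global existence is proved in Section \ref{s6}.

\section{Notations and preliminaries}\label{s2}

\subsection{Functional settings}
Functions on $\T=\R^3/\mathbb Z^3$ are identified with periodic functions on $\R^3$. We write $\|\cdot\|_p$ for the $L^p(\T)$ norm and $H^{s,p}$ for the Bessel potential spaces, also for $\ell^2$-valued functions. Let $\Lambda=(-\Delta)^{1/2}$, and let $\Gamma_t$ be the heat kernel of $\R^3$. Unless indicated, constants depend only on the exponents and on $\gamma,M,\nu$ from Assumption \ref{ass}.

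Put $U=(u,\rho)=(U_1,\dots,U_4)$ and $GU=(\rho e_3,0)$. Let $\bP$ be $(\mathcal P,\mathrm{id})$ followed by subtraction of the mean. We call $U$ solenoidal, and use the subscript ``sol'', if $\bP U=U$. For $F=(F^1,F^2,F^3)$ with $F^j\in\R^4$, let $\dv F=\partial_jF^j$, and let $v\otimes U=(v^jU)_j$. As in \cite{LLW} we work with zero means, so that \eqref{sys} reads
\begin{equation}\label{eq}
dU=\big(\Delta U-\bP\dv(u\otimes U)+\bP GU\big)dt+\bP\big(\dv(b_n\otimes U)+\sigma_n(U)\big)dW^n,\quad U(0)=U_0.
\end{equation}

For $p\ge3$ define
\[
\|U\|_{S_T}=\|U\|_{L^4(0,T;L^{2p})},\qquad
\mathcal E_T(U)^p=\sup_{t<T}\|U(t)\|_p^p+\sum_j\int_0^T\big\|\nabla|U_j|^{p/2}\big\|_2^2\,dt.
\]
The inequality $\|w\|_4\le C\|w\|_2^{1/4}\|w\|_{H^1}^{3/4}$, applied to $w=|U_j|^{p/2}$, bounds the $L^{4p/3}(0,T;L^{2p})$ norm of $U$ by $C_T\mathcal E_T(U)$. Since $4p/3\geq4$,
\begin{equation}\label{SE}
\|U\|_{S_T}\le C_T\,\mathcal E_T(U).
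\end{equation}

For a periodic distribution $v$ with zero mean and $T\le1$, set
\[
\|v\|_{\BM_T}^2=\sup_{y\in\R^3,\ 0<R^2\le T}R^{-3}\int_0^{R^2}\!\!\int_{B(y,R)}|e^{t\Delta}v|^2\,dx\,dt,\qquad \BM=\BM_1.
\]
The subscript $0+$ denotes the limit as $T\downarrow0$. We use the following standard consequences of \cite{KT} and the John--Nirenberg inequality, where $t\leq 1$ and $m<\infty$:
\begin{equation}\label{bmo}
\begin{gathered}
\sqrt t\,\|e^{t\Delta}v\|_\infty\le C\|v\|_{\BM_t},\qquad \|\nabla\Delta^{-1}v\|_m\le C_m\|v\|_{\BM},\\
\|\bP\dv\Phi\|_{\BM}\le C\|\Phi\|_{\mathrm{BMO}}.
\end{gathered}
\end{equation}

\subsection{Stochastic preliminaries}
The filtration $(\mathcal F_t)$ satisfies the usual conditions. All processes are progressively measurable, and initial data are $\mathcal F_0$-measurable. We use the Burkholder--Davis--Gundy (BDG) inequality for scalar continuous local martingales with any positive exponent, and in the form
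\[
\E\Big\|\int_0^tg_n\,dW^n\Big\|_{H^{s,m}}^r\le C\,\E\Big(\int_0^t\|g\|_{H^{s,m}}^2\Big)^{r/2},\qquad 2\le m,r<\infty.
\]
Since $b$ may be random, our hypotheses are preserved when the time origin is moved to a bounded stopping time. We call this a restart.

\subsection{Assumptions on the noise}
\begin{assumption}\label{ass}
We use the following conditions.
\begin{enumerate}
\item[(1)] The fields $b_n(t,\omega,x)$ are divergence free. For some $\gamma\in(0,1)$, $M<\infty$ and $\nu>0$, and all $(t,\omega)$,
\[
\|b(t)\|_{C^\gamma(\T;\ell^2)}\le M,\qquad a:=I-\tfrac12\,b_n\otimes b_n\ge\nu I.
\]
\item[(2)] The map $\sigma:L^p_{\rm sol}\to L^p(\T;\ell^2)$ is Lipschitz with constant $L$.
\item[(2$'$)] We have $\sigma(U)(x)=\tilde\sigma(x,U(x))$, where $\tilde\sigma$ is measurable, $|\tilde\sigma(x,0)|\le L$, and $\tilde\sigma(x,\cdot)$ is Lipschitz with constant $L$. This implies (2) for every $p$.
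\item[(3)] For global existence: $\|\sigma(U)\|_p\le\epsilon_0\|U\|_p$.
\end{enumerate}
\end{assumption}

Condition (1) is assumed throughout. Fix
\[
\theta=\frac\gamma4,\qquad \mu=\frac{1+\theta}{1+2\theta}\in\Big(\frac56,1\Big),\qquad q=\frac{16}\theta>64,
\]
and define
\[
\beta_t(x)=\int_0^tb_n(r,x)\,dW^n_r,\qquad \beta_{s,t}=\beta_t-\beta_s,\qquad \psi_t(x)=x+\beta_t(x).
\]
By BDG, $\E\|\beta_{s,t}\|^m_{H^{3\gamma/4,m}}\le C_m|t-s|^{m/2}$ for every $m\in[2,\infty)$. Sobolev embedding and Kolmogorov's criterion give a version of $\beta$ in $C^\alpha([0,1];C^{\gamma/2})$ for every $\alpha<1/2$, whose norm has all moments.

The map $\psi_t$ need not be injective. We use it only to define the moving boxes
\[
Q(y,R)=\{(t,x):0<t<R^2,\ |\psi_t(x)-y|<R\},\qquad Q^+(y,R)=Q(y,R)\cap\{t>R^2/2\}.
\]
With suprema over $y\in\R^3$ and $0<R\le1$, let
\begin{align*}
\|U\|_X&=\sup R^{-3/2}\|U\|_{L^2(Q(y,R))}+\sup R^{1-5/q}\|U\|_{L^q(Q^+(y,R))},\\
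\|F\|_Y&=\sup R^{-3}\|F\|_{L^1(Q(y,R))}+\sup R^{2-10/q}\|F\|_{L^{q/2}(Q^+(y,R))}.
\end{align*}
Then $\|v\otimes U\|_Y\le\|v\|_X\|U\|_X$. Put $\|U\|_{X_t}=\|\one_{(0,t)}U\|_X$, and define $Y_t$ likewise. These random norms are adapted, nondecreasing and left-continuous in $t$.

\subsection{Definitions of solutions and main results}
\begin{definition}
A local pathwise solution is a pair $(U,\tau)$, where $\tau>0$ is a stopping time and, almost surely, $U$ is solenoidal, $U,\sigma(U)\in L^2_{\rm loc}([0,\tau);L^2)$, and the integral form of \eqref{eq} holds for all $t<\tau$ when tested against trigonometric polynomials. It is the unique maximal solution in a given class if it belongs to the class and every solution $(U',\tau')$ in the class satisfies $\tau'\le\tau$ and $U'=U$ on $[0,\tau')$.
\end{definition}

\begin{theorem}\label{tA}
Let $3\le p<\infty$, assume (1) and (2), and let $U_0\in L^p_{\rm sol}$ almost surely. Then \eqref{eq} has a unique maximal solution $(U,\tau)$ in the class $L^4_{\rm loc}([0,\tau);L^{2p})$. Almost surely $U\in C([0,\tau);L^p)$ and $\mathcal E_t(U)<\infty$ for $t<\tau$. On $\{\tau<\infty\}$ we have $\|U\|_{S_\tau}=\mathcal E_\tau(U)=\infty$.

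There are $\epsilon_0,c,C>0$, depending only on $p,\gamma,M,\nu$, such that under (3) some stopping time $\tau_*\le\tau$ satisfies
\begin{equation}\label{gA}
\PP(\tau_*<\infty)+\E\sup_{t<\tau_*}e^{ct}\|U(t)\|_p^2\le C\,\E\|U_0\|_p^2.
\end{equation}
\end{theorem}

\begin{theorem}\label{tB}
Assume (1) and (2$'$). There are $\epsilon_*,\delta_*>0$, depending only on $\gamma,M,\nu$, with the following property. If almost surely
\[
U_0=(u_0,\rho_0)\in\BM_{\rm sol},\qquad \|u_0\|_{\BM_{0+}}\le\epsilon_*,
\]
then \eqref{eq} has a unique maximal solution in the class
\begin{equation}\label{class}
U\in L^4_{\rm loc}((0,\tau);L^6),\qquad \|u\|_{X_{0+}}<\delta_*,\qquad\|\rho\|_{X_{0+}}<\infty.
\end{equation}
It belongs to $C((0,\tau);L^3)$, and $\int_{\tau/2}^\tau\|U\|_6^4\,dt=\infty$ on $\{\tau<\infty\}$. If (3) holds with $p=3$ and the $\epsilon_0$ of Theorem \ref{tA}, then
\begin{equation}\label{gB}
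\PP(\tau<\infty)\le C_L\big(\E\|U_0\|_{\BM}^2\big)^{1/2}.
\end{equation}
For $U_0\in L^3_{\rm sol}$ this solution is the one given by Theorem \ref{tA} with $p=3$.
\end{theorem}

\begin{remark}
(a) The quantity $\|u_0\|_{\BM_{0+}}$ vanishes on the closure of the smooth functions in $\BM$. Hence the local statement covers data of any size in $B^{3/m-1}_{m,r}$, for all $3<m<\infty$ and $r<\infty$.

(b) The smallness at small scales cannot be dropped. Let $\sigma=0$, $\rho=0$ and $b_n=ce_n$ for $n=1,2,3$, with $0\le c^2<2$. Then $u(t,x)=v(t,x+cW_t)$, where $v$ solves the Navier--Stokes equations with viscosity $1-c^2/2$, and the boxes $Q$ are the usual Carleson boxes for $v$. Thus \cite{CP} gives two solutions with finite $X$ norm and the same datum in $\BM$.

(c) The expectation bound in \cite[Theorem 2.4]{LLW} is written up to the maximal time. In view of the blow-up criterion, we read it up to a localizing time. In that form it follows from Theorem \ref{tA}, by stopping when $\mathcal E_t(U)^p$ reaches $\|U_0\|_p^p+1$.

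(d) As in \cite{LLW}, the temperature is measured in the same space as the velocity. We do not reach its own scaling-critical space $L^1$. Nor do we treat the Stratonovich and quadratic noises allowed in \cite{AV1}.
\end{remark}

\section{$L^p$ estimates for the linear equation}\label{s3}

For $U_0$ solenoidal, consider
\begin{equation}\label{lin}
dU=(\Delta U+\bP\dv F+\bP f)\,dt+\bP\big(\dv(b_n\otimes U)+g_n\big)dW^n,\qquad U(0)=U_0.
\end{equation}
Solutions are understood as above, with $U\in L^2_{t,x}$. We quote the following case of \cite[Theorem 3.2]{AV1}, for the velocity, and of \cite[Theorem 1.2]{AV2}, for the temperature.

\begin{theorem}[Agresti--Veraar]\label{AV}
Let $T<\infty$, $r\in(2,\infty)$, $m\in[2,\infty)$, $\kappa\in[0,r/2-1)$ and $s\in(1-\gamma,1]$. Denote by $\mathcal H^s$ the space of solenoidal processes in $L^r(\Omega\times(0,T),t^\kappa;H^{s,m})$. For $f\in\mathcal H^{s-2}$ and $\ell^2$-valued $g\in\mathcal H^{s-1}$, the problem
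\[
dZ=(\Delta Z+f)\,dt+\big(\bP(b_n\cdot\nabla Z)+g_n\big)dW^n,\qquad Z(0)=0,
\]
has a unique solution in $\mathcal H^s$, and $\|Z\|_{\mathcal H^s}\le C_T(\|f\|_{\mathcal H^{s-2}}+\|g\|_{\mathcal H^{s-1}})$.
\end{theorem}

The constant depends on $b$ only through $\gamma,M,\nu$. Indeed, a sequence of coefficients with unbounded constants could be merged into one coefficient by an $\mathcal F_0$-measurable choice. Extending the data by zero, we may take $C_T$ nondecreasing in $T$.

Multiplication by $b$ is bounded on $H^{-\gamma/2,m}$ \cite[Proposition 4.1]{AV2}. We also need a commutator bound.

\begin{lemma}\label{comm}
Let $\mathcal T$ be $\bP$ or $\partial_i\Lambda^{-1}$, and let $1<m<\infty$. Then $\|[\mathcal T,b^j]v\|_m\le C\|v\|_{H^{-\gamma/2,m}}$.
\end{lemma}

\begin{proof}
The commutator has the kernel $k(x,y)=\mathcal T(x-y)(b^j(y)-b^j(x))$. We have $|k|\le C|x-y|^{\gamma-3}$ and, for $|x-y|>2|z|$,
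\[
|k(x,y+z)-k(x,y)|\le C\big(|z||x-y|^{\gamma-4}+|z|^\gamma|x-y|^{-3}\big).
\]
So the integral of $|k(x,y+z)-k(x,y)|$ over $\T$, in $x$ or in $y$, is at most $C|z|^{3\gamma/4}$. By Schur's test the adjoint maps $L^{m'}$ into $B^{3\gamma/4}_{m',\infty}\subset H^{\gamma/2,m'}$. The claim follows by duality.
\end{proof}

In particular, for solenoidal $\Psi$,
\begin{equation}\label{conj}
\Lambda^{-1}\bP\dv(b\otimes\Lambda\Psi)=\bP(b\cdot\nabla\Psi)+\mathcal C\Psi,\qquad \|\mathcal C\Psi\|_m\le C\|\Psi\|_{H^{1-\gamma/2,m}},
\end{equation}
where $\mathcal C=\bP[\partial_j\Lambda^{-1},b^j]\Lambda$.

\begin{lemma}\label{uniq}
Let $\zeta$ be a stopping time. If $D\in L^2_{\rm loc}([0,\zeta);L^2_{\rm sol})$ solves \eqref{lin} on $[0,\zeta)$ with zero data, then $D=0$.
\end{lemma}

\begin{proof}
The process $\Psi=\Lambda^{-1}D$ is locally in $L^2_tH^1$, so It\^o's formula applies to $\|\Psi\|_2^2$. By \eqref{conj}, (1) and interpolation, the drift is
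\[
-2\|\nabla\Psi\|_2^2+\|\bP(b\cdot\nabla\Psi)+\mathcal C\Psi\|_2^2\le-\nu\|\nabla\Psi\|_2^2+C\|\Psi\|_2^2.
\]
Thus $e^{-Ct}\|\Psi\|_2^2$ is a nonnegative local supermartingale starting from $0$.
\end{proof}

We shall prove our linear estimates for bounded data and a moment $m>2$, and then pass to second moments by Lenglart's argument \cite{Le}, which we recall. Let $\mathcal D_t$ be a norm of $U_0$ plus a norm of $\one_{(0,t)}(F,f,g)$, adapted, nondecreasing and left-continuous in $t$. Let $N$ be a norm of the solution on $(0,T)$.

\begin{lemma}\label{leng}
Let $m>2$. Suppose that \eqref{lin} is solvable, with $\E N^m\le K^m\E\mathcal D_T^m$, whenever $\mathcal D_T$ is bounded. Then it is solvable whenever $\mathcal D_T<\infty$ almost surely, and $\E N^2\le C_mK^2\E\mathcal D_T^2$.
\end{lemma}

\begin{proof}
For $\lambda>0$, switch off the forcing at $\inf\{t:\mathcal D_t>\lambda\}$, and replace $U_0$ by $0$ on $\{\mathcal D_0>\lambda\}$. The new data have norm at most $\mathcal D_T\wedge\lambda$. By Lemma \ref{uniq}, the corresponding solutions are consistent on the events $\{\mathcal D_T\le\lambda\}$, and so define a solution. It satisfies
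\[
\PP(N>K\lambda)\le\PP(\mathcal D_T>\lambda)+\lambda^{-m}\E(\mathcal D_T\wedge\lambda)^m.
\]
Integrate against $2\lambda\,d\lambda$.
\end{proof}

\begin{theorem}\label{tLp}
Let $p\ge3$ and $T<\infty$. Suppose that $\mathcal D_T=\|U_0\|_p+\|(F,f,g)\|_{L^2(0,T;L^p)}$ is almost surely finite. Then \eqref{lin} has a unique solution, it lies in $C([0,T];L^p)$, and
\[
\E\,\mathcal E_T(U)^2\le C_T\,\E\mathcal D_T^2.
\]
\end{theorem}

\begin{proof}
Since $\bP f=\bP\dv\nabla\Delta^{-1}f$, we may take $f=0$. Let $s=1-\gamma/2$, and choose $r\in(2,3)$ with $rs<2$. By Lemma \ref{leng} it suffices to prove the estimate for the moment $r$ and bounded $\mathcal D_T$.

\emph{Step 1.} Let
\[
U^0(t)=e^{t\Delta}U_0+\int_0^te^{(t-t')\Delta}\bP\dv F\,dt'+\int_0^te^{(t-t')\Delta}\bP g_n\,dW^n.
\]
The three terms are bounded in $H^{s,p}$ by means of the kernels $t^{-s/2}$, $t^{-(1+s)/2}$ and, after BDG, $t^{-s}$. Because $rs<2$, these kernels belong to $L^r(0,T)$, $L^{2r/(r+2)}(0,T)$ and $L^{r/2}(0,T)$ respectively. Young's convolution inequality therefore gives
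\begin{equation}\label{Hs}
\E\int_0^T\|U^0\|^r_{H^{s,p}}dt\le C_T\E\mathcal D_T^r.
\end{equation}
The same bound holds for $\dv(b\otimes U^0)=b\cdot\nabla U^0$ in $H^{s-1,p}$. Let $Z$ be given by Theorem \ref{AV} with $m=p$, $\kappa=0$ and noise forcing $\bP(b\cdot\nabla U^0)$. Then $U=U^0+Z$ solves \eqref{lin} and also satisfies \eqref{Hs}.

\emph{Step 2.} As $U$ is solenoidal, $\bP(b\cdot\nabla U)=b\cdot\nabla U+[\bP,b^i]\partial_iU$. Hence each component $v=U_j$ solves
\begin{equation}\label{scal}
dv=(\Delta v+\dv\phi)\,dt+(b_n\cdot\nabla v+\chi_n)\,dW^n,
\end{equation}
with $\phi=(\bP F)_j$ and $\chi=(\bP g+[\bP,b^i]\partial_iU)_j$. Here $v(0)$ and $\chi$ have zero mean. Let $B=\|v(0)\|_p+\|(\phi,\chi)\|_{L^2(0,T;L^p)}$. Lemma \ref{comm} and Step 1 give $\E B^r\le C_T\E\mathcal D_T^r$.

\emph{Step 3.} Consider \eqref{scal} first with data whose spatial $C^2$ norms are bounded uniformly in $(t,\omega)$. Theorem \ref{AV}, applied to $v-e^{t\Delta}v(0)$, gives a solution in $L^p(\Omega\times(0,T);H^{1,p})$. Such a solution is continuous in $L^p$, and It\^o's formula holds for $\|v\|_p^p$ \cite{Kr2}. The transport term does not contribute to the martingale, since $\int|v|^{p-2}v\,b_n\cdot\nabla v\,dx=0$. Moreover $\frac12|b\cdot\nabla v|^2\le(1-\nu)|\nabla v|^2$. Therefore
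\begin{multline*}
\|v(t)\|_p^p+c\int_0^t\!\!\int_{\T}|v|^{p-2}|\nabla v|^2\le\|v(0)\|_p^p+C\int_0^t\|v\|_p^{p-2}\|(\phi,\chi)\|_p^2\\
+p\int_0^t\big(|v|^{p-2}v,\chi_n\big)\,dW^n.
\end{multline*}
Write $\mathcal E=\mathcal E_T(v)$. Taking suprema, raising to the power $r/p$ and using BDG, we find
\[
\E\,\mathcal E^r\le C\,\E\big[B^r+\mathcal E^{r(p-2)/p}B^{2r/p}+\mathcal E^{r(p-1)/p}B^{r/p}\big].
\]
After localization, Young's inequality gives $\E\,\mathcal E^r\le C\E B^r$.

Now approximate the data of Step 2 by such regular data. By linearity the solutions converge in $L^r(\Omega;C([0,T];L^p))$. The limit solves \eqref{scal}, so it equals $U_j$ by Lemma \ref{uniq} applied to the last component. The gradient term passes to the limit by weak lower semicontinuity.
\end{proof}

\section{$\BM$ estimates for the linear equation}\label{s4}

Let $N_t$ be the least constant such that, for all $0\le s\le s'\le t$ and all $x,z$,
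\[
|\beta_{s,s'}(x)|\le N_t(s'-s)^{\mu/2},\qquad|\beta_{s,s'}(x)-\beta_{s,s'}(z)|\le N_t(s'-s)^{\mu/2}(1\wedge|x-z|)^{2\theta}.
\]
For $\alpha\in(\mu/2,1/2)$ we have $N_t\le Ct^{\alpha-\mu/2}\|\beta\|_{C^\alpha C^{\gamma/2}}$. Hence the stopping time $\tau_b=1\wedge\inf\{t:N_t>1/8\}$ is positive, and
\begin{equation}\label{taub}
\PP(\tau_b<T)\le CT,\qquad T\le1.
\end{equation}
\emph{Throughout this section $b$ is replaced by $b\one_{[0,\tau_b]}$.} This preserves (1), and changes neither the equation nor the norms before $\tau_b$. We now have
\begin{equation}\label{N1}
N_1\le1/8\quad\text{almost surely}.
\end{equation}

\begin{theorem}\label{tKT}
There are $T_0\in(0,1]$ and $C_0$ such that the following holds for $T\le T_0$. If the norms of the data below are almost surely finite, then \eqref{lin} has a unique solution on $[0,T]$, and
\begin{gather}
\E\|U\|_{X_T}^2\le C\,\E\Big[\|U_0\|_{\BM}^2+\|F\|_{Y_T}^2+T^{4/q}\|(f,g)\|_{X_T}^2\Big],\label{KT1}\\
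\|U\|_{X_{0+}}\le C_0\big(\|U_0\|_{\BM_{0+}}+\|F\|_{Y_{0+}}\big)\quad\text{almost surely}.\label{KT2}
\end{gather}
\end{theorem}

The proof needs three lemmas. The first two are pathwise consequences of \eqref{N1}. For $0\le s\le t\le1$ and $x,z\in\R^3$, write
\[
h=\sqrt{t-s},\qquad\xi=x-z+\beta_{s,t}(z),\qquad\sd=h+|\xi|,\qquad\sD=\sqrt t+|\xi|.
\]
Thus $\sD\approx\sqrt t+\sd$.

\begin{lemma}\label{geo}
The following estimates hold.
\begin{enumerate}[(i)]
\item $\sd\approx h+|x-z+\beta_{s,t}(x)|$.
\item $|\psi_t(x)-\psi_s(z)-\xi|\le\frac14\min(\sD,\sD^{1+\theta})$. In particular $\sD\approx\sqrt t+|\psi_t(x)-\psi_s(z)|$.
\item $|b(r,x)-b(r,z)|+|a(r,x)-a(r,z)|\le C\sd^\theta$ for all $r$.
\item The set $\{x:|\psi_t(x)-y|<R\}$ has diameter at most $C(R+\sqrt t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|x-z|\le|\xi|+h^\mu$, so $1\wedge|x-z|\le2(1\wedge\sd)^\mu\le2(1\wedge\sD)^\mu$. This gives (iii), because $\mu\gamma\ge\theta$. Next, $h\le1\wedge\sd$, $\sqrt t\le1\wedge\sD$ and $\mu(1+2\theta)=1+\theta$. So \eqref{N1} yields
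\[
|\beta_{s,t}(x)-\beta_{s,t}(z)|\le\tfrac14(1\wedge\sd)^{1+\theta},\qquad|\beta_t(x)-\beta_t(z)|\le\tfrac14(1\wedge\sD)^{1+\theta}.
\]
The first inequality gives (i). The second gives (ii), since $\psi_t(x)-\psi_s(z)-\xi=\beta_t(x)-\beta_t(z)$. Finally, (iv) is (ii) with $s=t$.
\end{proof}

By (iv), $|Q(y,R)|\le CR^5$. Also, covering large balls by unit balls shows that, for all $y$ and all $R>0$,
\begin{equation}\label{carl}
\iint_{\{0<s<1,\ \sqrt s+|y-\psi_s(z)|\le R\}}|F(s,z)|\,dz\,ds\le CR^3\|F\|_Y.
\end{equation}
A similar covering shows that, up to a constant, only radii $R\le\sqrt T$ matter in the norm $X_T$. Spatial integrals in this section are over $\R^3$ unless stated otherwise.

\begin{lemma}\label{maj}
For $\lambda\in\{0,\theta\}$ and $t\le1$,
\begin{equation}\label{pt}
\int_0^t\!\!\int\sd^{\lambda-4}|F(s,z)|\,dz\,ds\le Ct^{(\lambda-1)/2}\|F\|_Y.
\end{equation}
Moreover, $\|E_1\|_X+\|E_2\|_X\le C\|F\|_Y$, where
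\begin{align*}
E_1(t,x)&=\int_0^t\!\!\int\frac st\,\sd^{-4}|F(s,z)|\,dz\,ds,\\
E_2(t,x)&=\int_{t/2}^1\!\int\big(\sqrt s+|\psi_t(x)-\psi_s(z)|\big)^{-4}|F(s,z)|\,dz\,ds.
\end{align*}
\end{lemma}

\begin{proof}
Normalize $\|F\|_Y=1$. Where $s\le t/2$ or $\sd>\sqrt t$, we have $\sd\approx\sqrt t+|\psi_t(x)-\psi_s(z)|$. A dyadic decomposition and \eqref{carl} bound this part of \eqref{pt} by $Ct^{(\lambda-1)/2}$.

The remaining region is covered by boundedly many boxes $Q^+(y,\sqrt t)$, by Lemma \ref{geo}(ii). There the $L^{q/2}$ norm of $F$ is at most $Ct^{5/q-1}$. Let $m=q/(q-2)$, so that $4m<5$. By Lemma \ref{geo}(i), the $L^m$ norm of $\sd^{\lambda-4}$ on this region is at most $Ct^{(\lambda-4+5/m)/2}$. H\"older's inequality completes the proof of \eqref{pt}.

By \eqref{pt} and \eqref{carl}, $E_i\le Ct^{-1/2}$ for $i=1,2$. This controls the $L^q$ part of the $X$ norm. For $Q=Q(y,R)$ it also gives
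\[
\iint_QE_i^2\le C\iint_Qt^{-1/2}E_i=C\iint J_i(s,z)|F(s,z)|\,dz\,ds,
\]
where $J_i$ is the integral over $(t,x)\in Q$ of $t^{-1/2}$ times the kernel of $E_i$. Integrating in $x$, with the help of Lemma \ref{geo}(iv) for $J_2$, we get
\[
J_1\le C\int_s^\infty\frac{s\,dt}{t^{3/2}\sqrt{t-s}}\le C,\qquad J_2\le C\int_0^{2s}\frac{dt}{\sqrt{ts}}\le C.
\]
Let $\ell=\sqrt s+|y-\psi_s(z)|$. If $\ell$ exceeds a large multiple of $R$, both kernels are at most $C\ell^{-4}$ on $Q$, by Lemma \ref{geo}(ii). Hence $J_i\le C\min(1,R^4/\ell^4)$ in all cases. Now \eqref{carl} gives $\iint_QE_i^2\le CR^3$.
\end{proof}

Subcritical errors are measured in the norm
\[
\|Z\|_{\mathcal Z_T}^q=\int_0^Tt^{q/2-3}\|Z(t)\|_q^q\,dt.
\]
Note that $\|t^{4/q-1/2}\|_{\mathcal Z_T}\le T^{2/q}$.

\begin{lemma}\label{sub}
For $T\le1$ we have $\|Z\|_{X_T}\le C\|Z\|_{\mathcal Z_T}$. There is $T_0>0$ such that, for $T\le T_0$ and $H\in L^q(\Omega;\mathcal Z_T)$, the problem
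\[
dZ=\Delta Z\,dt+\bP\dv(b_n\otimes Z+H_n)\,dW^n,\qquad Z(0)=0,
\]
has a solution with $\E\|Z\|^q_{\mathcal Z_T}\le C\,\E\|H\|_{\mathcal Z_T}^q$.
\end{lemma}

\begin{proof}
Extend $Z$ by zero after $T$. By Lemma \ref{geo}(iv) and H\"older's inequality,
\begin{gather*}
R^{1-5/q}\|Z\|_{L^q(Q^+)}\le CR^{1/q}\|Z\|_{\mathcal Z_T},\\
R^{-3/2}\|Z\|_{L^2(Q)}\le CR^{-3/q}\|Z\|_{L^2(0,R^2;L^q)}\le CR^{1/q}\|Z\|_{\mathcal Z_T}.
\end{gather*}
This proves the first claim.

Take $r=m=q$, $\kappa=q/2-3$, $s=1$ and $f=0$ in Theorem \ref{AV}. Let $\mathcal S:\mathcal H^0\to\mathcal H^1$ be the solution operator. Integrating the equation for $\mathcal Sg$ and using the BDG and H\"older inequalities, we obtain
\[
\|\mathcal Sg(t)\|_{L^q(\Omega;H^{-1,q})}\le C\Big\|\Big(\int_0^t\|\mathcal Sg\|^2_{H^{1,q}}+\|g\|_q^2\Big)^{1/2}\Big\|_{L^q(\Omega)}\le Ct^{2/q}\|g\|_{\mathcal H^0}.
\]
Thus $\|\mathcal Sg\|_{\mathcal H^{-1}}\le CT^{1/2}\|g\|_{\mathcal H^0}$. By interpolation and \eqref{conj}, the operator $\mathcal C\mathcal S$ has norm at most $CT^{\gamma/8}$ on $\mathcal H^0$. Choose $T_0$ so that this is at most $1/2$. By \eqref{conj},
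\[
Z=\Lambda\mathcal S(I-\mathcal C\mathcal S)^{-1}\Lambda^{-1}\bP\dv H
\]
is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tKT}]
Extend the forcing by zero after $T$. We prove \eqref{KT2}, and \eqref{KT1} with $q$th moments, for data with bounded norms. The theorem then follows from Lemma \ref{leng} and its proof, applied separately to $(U_0,F)$ and to $(f,g)$.

\emph{Step 1: the parametrix.} Let $\mathfrak m$ be the symbol of $\bP\dv$. It is homogeneous of degree one and smooth away from $0$. For a positive matrix $A$, let $K_A$ be the kernel on $\R^3$ of $e^{A:\nabla^2}\bP\dv$. The usual bounds for the Oseen kernel read
\begin{equation}\label{oseen}
|\nabla^jK_A(x)|\le C_j(\ell+|x|)^{-4-j}\quad\text{if }\ \tfrac\nu2\ell^2I\le A\le3\ell^2I.
\end{equation}
The derivative of $K_A$ with respect to $A$ is $\nabla^2K_A$.

Put $A_{s,t}(z)=\int_s^ta(r,z)\,dr$ and $\Phi_0=\nabla\Delta^{-1}U_0$, so that $\bP\dv\Phi_0=U_0$. Combine the data into the measure $d\mathfrak F=\Phi_0(z)\,\delta_0(ds)\,dz+F(s,z)\,dz\,ds$. Define
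\begin{align*}
V(t,x)&=\int_{[0,t)\times\R^3}K_{A_{s,t}(z)}(\xi)\,d\mathfrak F(s,z),\\
H_n(t,x)&=\int_{[0,t)\times\R^3}\big(b_n(t,x)-b_n(t,z)\big)\otimes K_{A_{s,t}(z)}(\xi)\,d\mathfrak F(s,z).
\end{align*}
Both processes are adapted. By \eqref{oseen} and Lemma \ref{geo}(iii),
\[
|H|\le CE_0,\qquad E_0(t,x):=\int_{[0,t)\times\R^3}\sd^{\theta-4}\,d|\mathfrak F|.
\]
By Lemma \ref{geo}(i) and H\"older's inequality, $\Phi_0$ contributes at most $Ct^{(\theta-1-3/q)/2}\|\Phi_0\|_q$ to $E_0$. Since $\theta=16/q$, it follows from \eqref{bmo} and \eqref{pt} that
\begin{equation}\label{E0}
E_0(t,x)\le Ct^{4/q-1/2}\big(\|U_0\|_{\BM}+\|F\|_Y\big).
\end{equation}
The same argument with $\theta$ replaced by $0$ shows that the integral defining $V$ converges absolutely.

We claim that $V(0)=U_0$ and
\begin{equation}\label{Veq}
dV=(\Delta V+\bP\dv F)\,dt+\bP\dv(b_n\otimes V-H_n)\,dW^n.
\end{equation}
By periodicity, the Fourier coefficients of $V$ are
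\begin{gather*}
\widehat V(t,k)=\mathfrak m(k)\int_{[0,t)\times\T}e_k\,d\mathfrak F,\\
e_k=\exp\big(-2\pi ik\cdot(z-\beta_{s,t}(z))-4\pi^2A_{s,t}(z)k\cdot k\big).
\end{gather*}
Since $a+\frac12b_n\otimes b_n=I$, It\^o's formula in $t$ gives
\[
de_k=-4\pi^2|k|^2e_k\,dt+2\pi i\,k\cdot b_n(t,z)\,e_k\,dW^n.
\]
For fixed $z$, the function $e_k$ is the product of an adapted function of $t$ and an adapted function of $s$. We may therefore apply the product rule to the integral in $s$, and then the stochastic Fubini theorem in $z$. The latter is justified because $|e_k|\le1$ and $\mathfrak F$ has bounded mass on $[0,1)\times\T$. The resulting drift is $-4\pi^2|k|^2\widehat V+\mathfrak m(k)\widehat F$. The noise coefficient is
\[
\mathfrak m(k)\int_{[0,t)\times\T}2\pi i\,k\cdot b_n(t,z)\,e_k\,d\mathfrak F.
\]
This is the $k$th Fourier coefficient of the divergence of
\[
b_n\otimes V-H_n=\int_{[0,t)\times\R^3}b_n(t,z)\otimes K_{A_{s,t}(z)}(\xi)\,d\mathfrak F,
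\]
and it is unchanged by $\bP$. This proves \eqref{Veq}.

\emph{Step 2: reduction to a free evolution.} Define the periodic function
\[
\Phi_1(y)=\int_0^1\!\!\int\Gamma_s(y-\psi_s(z))F(s,z)\,dz\,ds.
\]
This is the balayage of a Carleson measure, and the classical argument gives $\|\Phi_1\|_{\mathrm{BMO}}\le C\|F\|_Y$. Indeed, fix a ball $B(y,R)$ and let $\ell=\sqrt s+|y-\psi_s(z)|$. By \eqref{carl}, the region $\ell\le2R$ contributes a function of $L^1$ norm at most $CR^3\|F\|_Y$. The region $\ell>2R$ contributes a function whose gradient on the ball is at most $C\iint_{\ell>2R}\ell^{-4}|F|\le CR^{-1}\|F\|_Y$.

Set $w_0=U_0+\bP\dv\Phi_1$. By \eqref{bmo},
\begin{equation}\label{w0}
\|w_0\|_{\BM_T}\le\|U_0\|_{\BM_T}+C\|F\|_Y.
\end{equation}
With the matrix held fixed when the operator acts, define
\[
w(t,x)=\big(e^{A_{0,t}(x):\nabla^2}w_0\big)(\psi_t(x))=\int_{[0,1)\times\R^3}K_{A_{0,t}(x)+sI}\big(\psi_t(x)-\psi_s(z)\big)\,d\mathfrak F.
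\]
We compare the kernels of $V$ and $w$. Suppose that $s\le t/2$, so that $\sd\approx\sD$. By Lemma \ref{geo}(iii), the two matrices differ by at most $C(s+t\sd^\theta)$. By Lemma \ref{geo}(ii), the two arguments differ by at most $\frac14\min(\sD,\sD^{1+\theta})$. Apply \eqref{oseen} with $\ell=\sqrt t$ along the segment joining them. The kernels differ by at most
\[
C(s+t\sd^\theta)\sd^{-6}+C\sd^{1+\theta}\sd^{-5}\le C\Big(\frac st+\sd^\theta\Big)\sd^{-4}.
\]
For $s>t/2$ we bound each kernel separately by \eqref{oseen}. Altogether,
\begin{equation}\label{Vw}
|V-w|\le C(E_0+E_1+E_2).
\end{equation}

\emph{Step 3: the critical estimate.} Let $\tilde w(t)=e^{\nu t\Delta/2}w_0$. The matrix $A_{0,t}(x)-\frac\nu2tI$ lies between $\frac\nu2tI$ and $tI$, so its Gaussian kernel is at most $C\Gamma_t$. Hence
\[
|w(t,x)|^2\le C\int\Gamma_t(\psi_t(x)-y')\,|\tilde w(t,y')|^2\,dy'.
\]
By \eqref{bmo} it follows that $|w|\le Ct^{-1/2}\|w_0\|_{\BM_T}$ for $t\le T$. For $t<R^2$, Lemma \ref{geo}(iv) gives
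\[
\int_{\{|\psi_t(x)-y|<R\}}\Gamma_t(\psi_t(x)-y')\,dx\le C\big(1+|y-y'|/R\big)^{-4}.
\]
Covering $\R^3$ by balls of radius $R$, we obtain $\iint_{Q(y,R)}|w|^2\le CR^3\|w_0\|^2_{\BM_T}$ for $R^2\le T$. Thus $\|w\|_{X_T}\le C\|w_0\|_{\BM_T}$.

Combine this with \eqref{E0}, \eqref{w0}, \eqref{Vw} and Lemmas \ref{maj} and \ref{sub}. Since $V$ on $(0,t)$ depends only on $\one_{(0,t)}F$, we get, for all $t\le T$,
\begin{equation}\label{Vest}
\|V\|_{X_t}\le C\big(\|U_0\|_{\BM_t}+t^{2/q}\|U_0\|_{\BM}+\|F\|_{Y_t}\big).
\end{equation}

\emph{Step 4: the correction.} Let
\[
Z_1(t)=\bP\Big(\int_0^te^{(t-s)\Delta}f\,ds+\int_0^te^{(t-s)\Delta}g_n\,dW^n\Big).
\]
By \eqref{N1}, $\sd\le2h^{\mu-1}(h+|x-z|)$. Since $4\mu-3\ge1/3$,
\[
\Gamma_{t-s}(x-z)\le Ch\,(h+|x-z|)^{-4}\le Ch^{4\mu-3}\sd^{-4}\le Ct^{1/6}\sd^{-4}.
\]
Applying \eqref{pt} to $|(f,g)|^2$, we find
\[
\int_0^t\big|e^{(t-s)\Delta}(f,g)(s)\big|^2(x)\,ds\le Ct^{-1/3}\|(f,g)\|_X^2.
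\]
Use BDG for each $x$, and then the boundedness of $\bP$ on $L^q$. This gives $\E\|Z_1(t)\|_q^q\le Ct^{-q/6}\E\|(f,g)\|_X^q$, and $t^{-1/6}\le t^{4/q-1/2}$.

Let $Z_2$ be given by Lemma \ref{sub} with the forcing $H+b\otimes Z_1$, and put $Z=Z_1+Z_2$. By \eqref{Veq}, $U=V+Z$ solves \eqref{lin}. By \eqref{E0} and the bound on $Z_1$,
\[
\E\|Z\|_{\mathcal Z_T}^q\le CT^2\,\E\big(\|U_0\|_{\BM}+\|F\|_Y+\|(f,g)\|_X\big)^q.
\]
Together with \eqref{Vest}, this is the $q$th moment form of \eqref{KT1}. Finally, $\|Z\|_{X_t}\le C\|Z\|_{\mathcal Z_t}\to0$ almost surely as $t\downarrow0$. So \eqref{Vest} implies \eqref{KT2}.
\end{proof}

\section{Local existence and uniqueness}\label{s5}

\subsection{Truncated system}
We treat two cases together.
\begin{itemize}
\item Case I: (2) holds, $\|\cdot\|_t=\|\cdot\|_{S_t}$, and data are measured in $L^p$.
\item Case II: (2$'$) holds, $b$ is stopped at $\tau_b$, $\|\cdot\|_t=\|\cdot\|_{X_t}$, and data are measured in $\BM$.
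\end{itemize}
In this subsection $\|\cdot\|_t$ and $\|\cdot\|_T$ always refer to these norms, and $G$ may be any constant matrix. For $\delta>0$, let
\[
\Theta U(t)=\varphi\big(\|U\|_t/\delta\big)U(t),\qquad\varphi(r)=\min\big(1,(2-r)_+\big).
\]
Denote the velocity part of $\Theta U$ by $\Theta u$. The truncated system is \eqref{lin} with
\begin{equation}\label{trunc}
F=-\Theta u\otimes\Theta U,\qquad f=GU,\qquad g=\sigma(U).
\end{equation}

\begin{lemma}\label{fix}
For all sufficiently small $\delta$, independently of $L$ and $G$, there is $T_1=T_1(L,G)>0$ with the following property. If $T\le T_1$ and $\E\|U_0\|^2<\infty$, the truncated system has a unique solution with $\E\|U\|_T^2<\infty$. Solutions with different data satisfy
\begin{equation}\label{lip}
\E\|U-U'\|_T^2\le C\,\E\|U_0-U_0'\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{cut}
\|\Theta U\|_T\le2\delta,\qquad\|\Theta U-\Theta U'\|_T\le3\|U-U'\|_T.
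\end{equation}
Let $t_U=\sup\{t\le T:\|U\|_t<2\delta\}$, with $\sup\emptyset=0$. Then $\Theta U$ vanishes after $t_U$, and $\|U\|_{t_U}\le2\delta$ by left-continuity. This proves the first bound. For the second, assume that $t_{U'}\le t_U$. Then, pointwise,
\[
|\Theta U-\Theta U'|\le\delta^{-1}\|U-U'\|_T\,\one_{(0,t_U)}|U|+|U-U'|,
\]
and the second bound follows.

Let $\mathcal M(U)$ be the solution of \eqref{lin} with the forcing \eqref{trunc}. In Case I, for $T\le1$, we use Theorem \ref{tLp}, \eqref{SE}, and
\[
\|v\otimes U\|_{L^2(0,T;L^p)}\le\|v\|_{S_T}\|U\|_{S_T},\qquad\|U\|_{L^2(0,T;L^p)}\le T^{1/4}\|U\|_{S_T}.
\]
In Case II, for $T\le T_0$, we use \eqref{KT1} and $\|v\otimes U\|_Y\le\|v\|_X\|U\|_X$. In both cases $\mathcal M$ acts on the Banach space of solenoidal processes with $\E\|U\|_T^2<\infty$. By \eqref{cut},
\begin{equation}\label{contr}
\E\|\mathcal M(U)-\mathcal M(U')\|_T^2\le\big(C\delta^2+C_{L,G}T^{4/q}\big)\,\E\|U-U'\|_T^2.
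\end{equation}
Choose $\delta$ and then $T_1$ so that the factor is at most $1/8$. The contraction principle gives the solution, and the same estimates give \eqref{lip}.
\end{proof}

The next lemma propagates uniqueness.

\begin{lemma}\label{prop}
Assume (2). Suppose that two solutions $(U,\tau)$ and $(U',\tau')$ with the same datum agree before a stopping time $\zeta_0\le\tau\wedge\tau'$, and that both lie in $L^4_{\rm loc}([\zeta_0,\tau\wedge\tau');L^{2p})$. Then they agree before $\tau\wedge\tau'$.
\end{lemma}

\begin{proof}
Fix $T<\infty$ and $\eta>0$, and replace $\zeta_0$ by $\zeta_0\wedge T$. Let $\zeta_{k+1}$ be the minimum of $\tau\wedge\tau'\wedge T$ and the first $t\ge\zeta_k$ at which
\[
\|U\|_{L^4(\zeta_k,t;L^{2p})}+\|U'\|_{L^4(\zeta_k,t;L^{2p})}+(t-\zeta_k)^{1/4}=\eta.
\]
Then $\zeta_k\uparrow\tau\wedge\tau'\wedge T$. Suppose that $D=U-U'$ vanishes before $\zeta_k$. Before $\zeta_{k+1}$, it solves \eqref{lin} with zero initial datum and a forcing whose $L^2_tL^p$ norm is at most $C_L\eta\|D\|_{S_{\zeta_{k+1}}}$. Lemma \ref{uniq}, Theorem \ref{tLp} and \eqref{SE} give
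\[
\E\|D\|^2_{S_{\zeta_{k+1}}}\le C_{T,L}\,\eta^2\,\E\|D\|_{S_{\zeta_{k+1}}}^2<\infty.
\]
For small $\eta$ this forces $D=0$ before $\zeta_{k+1}$, and we conclude by induction.
\end{proof}

\subsection{Proof of the local part of Theorem \ref{tA}}
Splitting $\Omega$ into the events $\{k-1\le\|U_0\|_p<k\}\in\mathcal F_0$, we may assume that $U_0$ is bounded. Let $U$ be given by Lemma \ref{fix} in Case I. Since $\|U\|_{S_t}\to0$ as $t\downarrow0$, the time $T_1\wedge\inf\{t:\|U\|_{S_t}>\delta\}$ is positive. Before it, $U$ solves \eqref{eq}.

By Lemma \ref{prop} with $\zeta_0=0$, any two solutions in the class agree on their common interval. Their lifetimes therefore form a family closed under maxima. An increasing sequence of lifetimes converges to the essential supremum $\tau$ of this family, and it defines the unique maximal solution.

Let $\zeta_k=k\wedge\tau\wedge\inf\{t<\tau:\|U\|_{S_t}\ge k\}$. Before $\zeta_k$, the process $U$ agrees with the solution $\tilde U$ of \eqref{lin} whose forcing is $\one_{(0,\zeta_k)}(-u\otimes U,GU,\sigma(U))$. By Theorem \ref{tLp}, $\tilde U$ is continuous in $L^p$ and has finite energy $\mathcal E$. A restart from $\tilde U(\zeta_k)$ extends the solution beyond $\zeta_k$, so $\zeta_k<\tau$ almost surely. This proves the asserted regularity. If $\tau$ and $\|U\|_{S_\tau}$ were both finite, we would have $\zeta_k=\tau$ for large $k$, which is impossible. With \eqref{SE}, this proves the blow-up criterion. \qed

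\subsection{Proof of the local part of Theorem \ref{tB}}
Let $\delta_*=\delta$ be admissible in Case II of Lemma \ref{fix}, with $8C_0\delta\le1$. Put $\epsilon_*=\delta/(8C_0)$. For $\lambda\in(0,1]$, the substitution $(u,\rho)\mapsto(u,\lambda\rho)$ changes only $G$ and $\sigma$, and preserves (2$'$) with a larger $L$. It affects $T_1$ but not $\delta$.

\emph{Existence.} After splitting $\Omega$ as before and making this substitution, we may assume that $\|U_0\|_{\BM}$ is bounded and that $\|U_0\|_{\BM_{0+}}\le2\epsilon_*$. Let $U$ solve the truncated system on $[0,T]$, where $T\le T_1$. By \eqref{KT2} and \eqref{cut},
\[
\|U\|_{X_{0+}}\le C_0(2\epsilon_*+4\delta^2)<\delta.
\]
Hence
\begin{equation}\label{tau0}
\tau_0=T\wedge\tau_b\wedge\inf\{t:\|U\|_{X_t}>\delta\}
\end{equation}
is positive, and $(U,\tau_0)$ solves \eqref{eq}. Covering $(t/2,t)\times\T$ by $Ct^{-3/2}$ boxes $Q^+(y,\sqrt t)$ gives
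\begin{equation}\label{avg}
\Big(\frac2t\int_{t/2}^t\|U(s)\|_q^q\,ds\Big)^{1/q}\le Ct^{-1/2}\|U\|_{X_t}.
\end{equation}
So this solution belongs to the class \eqref{class}.

By \eqref{avg} and Fubini's theorem, there are deterministic times $t_k\downarrow0$ such that $U(t_k)\in L^3$ almost surely on $\{t_k<\tau_0\}$. On this event, restart at $t_k$ using Theorem \ref{tA} with $p=3$. By uniqueness and maximality in that theorem, the resulting solutions extend $U$ and are consistent with each other. The events $\{t_k<\tau_0\}$ exhaust $\Omega$. We thus obtain a solution $(U,\tau)$ with the stated continuity and blow-up criterion.

\emph{Uniqueness.} Let $(U,\tau)$ and $(U',\tau')$ be solutions in the class \eqref{class}. Consider the event that, after the substitution with parameter $\lambda$, both have $X_{0+}$ norm less than $\delta$. It belongs to $\mathcal F_0$, and these events exhaust $\Omega$ as $\lambda\downarrow0$. We may therefore restrict to one of them.

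Let $\zeta>0$ be the minimum of $\tau$, $\tau'$, $\tau_b$, $T_1$ and the first time at which one of the two $X_t$ norms exceeds $\delta$. The cut-offs are inactive before $\zeta$. Switch off the forcing of $U-U'$ at $\zeta$. Lemma \ref{uniq} and the estimate behind \eqref{contr} then give
\[
\E\|U-U'\|^2_{X_\zeta}\le\tfrac18\E\|U-U'\|^2_{X_\zeta}<\infty.
\]
Hence $U=U'$ before $\zeta$, and by Lemma \ref{prop} before $\tau\wedge\tau'$. If $(U,\tau)$ is the solution constructed above, its blow-up criterion forces $\tau'\le\tau$.

\emph{Data in $L^3$.} Here $\|U_0\|_{\BM_{0+}}=0$. The proof of Lemma \ref{fix} applies to the norm $\|\cdot\|_{S_t}+\|\cdot\|_{X_t}$ with $p=3$, by adding the two linear estimates. The existence argument then gives a local solution that lies in both classes. By the two uniqueness statements and the two blow-up criteria, the maximal solutions coincide. \qed

\section{Global existence with small initial data}\label{s6}

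Consider \eqref{lin} with $f=GU$. This system is triangular. Applying Theorem \ref{tLp} first to $\rho$ and then to $u$, we solve it on any interval $I=(s,s+T)$, with
\begin{equation}\label{linG}
\E\,\mathcal E_I(U)^2+\E\|U\|_{S_I}^2\le C_T\,\E\big[\|U(s)\|_p^2+\|(F,g)\|^2_{L^2(I;L^p)}\big].
\end{equation}
The subscript $I$ indicates norms taken over $I$, and $C_T$ does not depend on $s$. The next lemma replaces the smallness of $b$.

\begin{lemma}\label{decay}
There is $T_*$ such that, if $f=GU$ and $F=g=0$, then
\[
\E\|U(s+T_*)\|_p^2\le\tfrac18\E\|U(s)\|_p^2.
\]
\end{lemma}

\begin{proof}
We may take $s=0$. By Lemma \ref{uniq}, $U$ is the variational solution, which lies in $C_tL^2\cap L^2_tH^1$. The martingale terms in its $L^2$ balance vanish, because $\nabla\cdot b_n=0$. So, pathwise,
\[
\frac d{dt}\|\rho\|_2^2\le-2\nu\|\nabla\rho\|_2^2,\qquad\frac d{dt}\|u\|_2^2\le-2\nu\|\nabla u\|_2^2+2\|u\|_2\|\rho\|_2.
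\]
By Poincar\'e's inequality, $\|U(t)\|_2^2\le Ce^{-ct}\|U_0\|_2^2$.

Let $x_k=\E\|U(k)\|_p^2$. We use \eqref{linG} on $(t,t+1)$, then the inequality $\|U\|_p^2\le\eta\|U\|_{2p}^2+C_\eta\|U\|_2^2$, and then \eqref{linG} on $(k,k+1)$. This gives
\[
x_{k+1}\le C\int_k^{k+1}\E\|U(t)\|_p^2\,dt\le C\eta\,x_k+C_\eta e^{-ck}x_0.
\]
Choose $\eta$ with $C\eta\le1/2$. Then $x_k\le Ce^{-c'k}x_0$ for some $c'>0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{gA}]
We may assume that $\E\|U_0\|_p^2<\infty$. For $\delta>0$ to be chosen, let $\tau_*=\inf\{t<\tau:\|U\|_{S_t}\ge\delta\}$, with $\inf\emptyset=\infty$. The blow-up criterion shows that $\tau_*\le\tau$. Put $I_k=(kT_*,(k+1)T_*)$ and
\[
y_k=\E\big[\one_{\{\tau_*>kT_*\}}\|U(kT_*)\|_p^2\big],\qquad z_k=\E\|\one_{(0,\tau_*)}U\|_{S_{I_k}}^2\le\delta^2.
\]
On $I_k\cap(0,\tau_*)$, the process $U$ agrees with the solution $U^k$ of the triangular system whose initial value is $\one_{\{\tau_*>kT_*\}}U(kT_*)$ and whose forcing is $(F,g)=\one_{(0,\tau_*)}(-u\otimes U,\sigma(U))$. By (3),
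\[
\E\|(F,g)\|^2_{L^2(I_k;L^p)}\le C(\delta+\epsilon_0)^2z_k.
\]
For small $\delta$ and $\epsilon_0$, \eqref{linG} therefore gives
\[
z_k+\E\,\mathcal E_{I_k}(U^k)^2\le Cy_k.
\]
Split $U^k$ into its homogeneous and forced parts, and apply Lemma \ref{decay} to the former. After decreasing $\delta$ and $\epsilon_0$ once more,
\[
y_{k+1}\le\tfrac14y_k+C(\delta+\epsilon_0)^2z_k\le\tfrac12y_k.
\]
Thus $y_k\le2^{-k}\E\|U_0\|_p^2$. Summing the energy bounds with the weights $e^{c(k+1)T_*}$, where $e^{cT_*}<2$, controls the second term in \eqref{gA}. For the first term,
\[
\delta^2\,\PP(\tau_*<\infty)\le\E\|U\|_{S_{\tau_*}}^2\le\sum_kz_k\le C\,\E\|U_0\|_p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{gB}]
Let $\eta^2=\E\|U_0\|^2_{\BM}$. By (3), $\sigma(0)=0$, so zero data give the zero solution. We may therefore assume that $0<\eta\le T_1$. The event $\{\|U_0\|_{\BM}>\epsilon_*\}$ has probability at most $C\eta^2$, and we replace $U_0$ by $0$ on it.

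Let $\tilde U$ solve the truncated system of Case II with $T=\eta$. By \eqref{lip}, $\E\|\tilde U\|_{X_T}^2\le C\eta^2$. By \eqref{taub}, the time \eqref{tau0} then satisfies
\[
\PP(\tau_0<T)\le CT+C\eta^2\le C\eta.
\]
By \eqref{avg}, there is a deterministic $t_1\in(T/2,T)$ with
\[
\E\|\tilde U(t_1)\|_3^2\le C\eta^2/T=C\eta.
\]
On $\{\tau_0>t_1\}$, the solution $U$ continues after $t_1$ as the maximal $L^3$ solution with initial value $\tilde U(t_1)$. So \eqref{gA} gives $\PP(\tau_0>t_1,\ \tau<\infty)\le C\eta$. Adding the three probabilities proves \eqref{gB}.
\end{proof}

\end{document}
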